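\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:}\ }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Directional Water-Filling in Fading Channels:\\ A Proof Without Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An energy harvesting transmitter with a finite battery must decide how to spread its energy over a fading channel. Ozel, Tutuncuoglu, Yang, Ulukus and Yener showed that the offline policy of maximum throughput is given by directional water-filling. Their proof obtains the water levels from Lagrange multipliers. We give a two-paragraph proof in which the levels are written down directly: the level of an epoch is the height of the lowest surface that its water can reach. The proof gives existence, uniqueness, necessity and sufficiency for every battery size, and it needs no case analysis of the battery state. Its only analytic ingredients are the derivative of the logarithm and the existence of a maximum on a compact set. For completeness, we then give a finite procedure for computing the levels and recover the minimum transmission completion time.
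\end{abstract}

\begin{IEEEkeywords}
Energy harvesting, fading channels, throughput maximization, directional water-filling, exchange argument.
\end{IEEEkeywords}

\section{Introduction}
We study a wireless link whose transmitter runs on harvested energy. Energy cannot be spent before it is collected, and only a limited amount can be saved for a better channel state. The main result of \cite{ozel} describes the best offline policy under these two restrictions. Energy behaves like water poured over a floor whose height is the inverse channel gain. It moves forward in time through taps of limited capacity, and its level can rise only where the battery is empty and fall only where the battery is full.

Several proofs of results of this kind are available. In \cite{yang,kaya}, the static channel is solved by elementary energy transfers. In \cite{ho}, staircase water-filling is shown to be optimal for a fading channel with an unlimited battery. In \cite{bacinoglu}, a comparison of consecutive slots is used for the monotonicity of the level in a related scheduling problem. For a fading channel with a finite battery, the proof in \cite{ozel} uses the Karush-Kuhn-Tucker (KKT) conditions with three families of multipliers. In \cite{wang}, the same method gives a necessary and sufficient condition, with a peak power constraint allowed as well. In \cite{cruise}, a general storage problem is treated by a Lagrangian sufficiency theorem, the supporting hyperplane theorem and a sequential construction. The KKT calculation is brief, but it leaves the central step, the existence of consistent water levels, to the multiplier theorem.

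A separate line of work concerns resource allocation under submodular constraints. There, a feasible point is optimal exactly when no transfer between two coordinates improves it \cite{groenevelt,fujishige}. The constraints considered here belong to this class; see \cite{schoot}.

In this paper, we replace the multiplier theorem by a one-line definition of the levels, equation (\ref{level}). One energy transfer shows that these levels describe any maximizer. One chain of inequalities shows that only one policy can be so described. This is the entire proof, and it invokes none of the results above. The theorem is due to \cite{ozel}, and the underlying ideas are classical. Transfers between distant coordinates come from \cite{groenevelt,fujishige}. Building potentials from the paths along which flow can still be sent, and comparing two flows along a path of their difference, are standard in network optimization \cite{rockafellar}. Our contribution is the short direct argument to which these ideas reduce in this problem. We do not treat the online policies of \cite{ozel}.

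\section{System Model}
\label{model}
Energy arrivals and fading changes divide $[0,T]$ into $K$ epochs. Epoch $i$ has length $L_i>0$ and channel gain $h_i>0$, and $e_i\geq 0$ units of energy arrive at its start. The initial charge is $e_1$. The battery capacity $E_{max}$ may be infinite, and $e_i\leq E_{max}$ for all $i$. Power $p$ in epoch $i$ yields the rate $\frac12\log(1+h_ip)$. We use natural logarithms, since the base only scales the throughput.

Let $p_i$ be the average power in epoch $i$. The energy left at the end of epoch $k$ is
\begin{align}
s_k=\sum_{i=1}^k (e_i-L_ip_i), \qquad s_0=0. \label{state}
\end{align}
For $1\leq k<K$, \emph{boundary} $k$ separates epochs $k$ and $k+1$. It is a \emph{wall} if energy arrives there, and in that case at most $c_k=E_{max}-e_{k+1}$ units can be carried across it. The battery only drains between arrivals, so it is enough to impose energy causality and the storage limit at the walls and at the deadline. These constraints involve only the averages $p_i$. By Jensen's inequality, an optimal policy therefore has constant power in each epoch, and the problem is
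\begin{align}
\max_{p_i\geq 0}\quad & \sum_{i=1}^K \frac{L_i}{2}\log(1+h_ip_i) \label{obj}\\
\mbox{s.t.}\quad & 0\leq s_k\leq c_k \ \mbox{ at every wall } k, \qquad s_K\geq 0. \label{con}
\end{align}

Theorems \ref{main} and \ref{alg} hold for any set of walls and any $c_k\in[0,\infty]$.\footnote{The program displayed in \cite[Sec.~IV]{ozel} imposes $0\leq s_k\leq E_{max}$ for all $k$, which differs from the continuous time model of that paper by a shift of index. That version is covered by making every boundary a wall with $c_k=E_{max}$. The remaining constraint $s_K\leq E_{max}$ is met because the maximizer has $s_K=0$.}

\section{Maximizing Throughput in a Static Channel}
We first recall why the static case is easy \cite{yang,kaya}. This section serves only as motivation. Let $h_i=1$ for all $i$, and let $p$ be optimal. If $p_k>p_{k+1}$, then postponing a little energy from epoch $k$ to epoch $k+1$ would increase the throughput, so the battery must be full at that boundary. If $p_k<p_{k+1}$, then the opposite transfer would increase it, so the battery must be empty.

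Under fading, the role of $p_i$ is taken by the \emph{surface} $p_i+1/h_i$, and transfers between neighbors no longer suffice. Take three epochs of unit length with floors $1/h_i$ equal to $(1,4,1)$ and arrivals $(2,0,0)$. No transfer between neighbors improves $p=(2,0,0)$, but $p=(1,0,1)$ is better. Moreover, the surfaces of the latter policy are $(2,4,2)$, while its water levels should be $(2,2,2)$. Thus, water must be allowed to pass over a dry epoch, and the level of a dry epoch must be taken from elsewhere. A single definition will meet both needs.

\section{Maximizing Throughput in a Fading Channel}
\label{fading}
Fix a feasible policy. Boundary $k$ is \emph{open to the right} unless it is a wall with $s_k=c_k$, and \emph{open to the left} unless it is a wall with $s_k=0$. Moving energy to the left just means carrying less of it forward. We write $i\to j$ if every boundary between epochs $i$ and $j$ is open in the direction from $i$ to $j$. This relation is reflexive. It is also transitive, because a walk from $i$ to $m$ by way of $j$ crosses every boundary between $i$ and $m$ in the direction from $i$ to $m$.

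A \emph{directional water-filling policy} is a feasible policy with $s_K=0$ for which there are levels $\nu_1,\ldots,\nu_K>0$ such that
\begin{align}
& p_i=\left[\nu_i-\frac{1}{h_i}\right]^+ \quad \mbox{for all } i, \label{w1}\\
& \nu_i\leq \nu_j \quad \mbox{whenever } i\to j. \label{w2}
\end{align}
Condition (\ref{w2}) says that no water can run downhill. It is enough to check it for neighbors, where it takes the form used in \cite{ozel}: the level changes only at walls, it rises only where $s_k=0$, and it falls only where $s_k=c_k$.

\begin{theorem}
\label{main}
Problem (\ref{obj})--(\ref{con}) has exactly one maximizer. A policy is this maximizer if and only if it is a directional water-filling policy.
\end{theorem}

\begin{Proof}
The feasible set is compact and contains $p_i=e_i/L_i$, so a maximizer exists. Hence, the following two claims prove the theorem.

\emph{Every maximizer is a directional water-filling policy.} Let $p$ be a maximizer. Then $s_K=0$, or else $p_K$ could be raised. Let $u_i=p_i+1/h_i$, and define the level of epoch $i$ as the lowest surface it can reach:
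\begin{align}
\nu_i=\min\{u_j : i\to j\}. \label{level}
\end{align}
Transitivity gives (\ref{w2}), and reflexivity gives $\nu_i\leq u_i$. If $p_i=0$, the latter is already (\ref{w1}). If $p_i>0$ and $i\to j\neq i$, move $\epsilon$ units of energy from epoch $i$ to epoch $j$. This changes $s_k$ only at the boundaries in between, by $+\epsilon$ if $i<j$ and by $-\epsilon$ if $j<i$, so it is feasible for small $\epsilon>0$. The derivative of the throughput at $\epsilon=0$ is $\frac12(1/u_j-1/u_i)$, so optimality forces $u_j\geq u_i$. Thus $\nu_i=u_i$, which is (\ref{w1}).

\emph{There is at most one directional water-filling policy.} Suppose that $p$ and $p'$ are two different ones, with levels $\nu$ and $\nu'$, named so that $s_k>s_k'$ for some $k$. Let $i\leq k<j$ be a maximal run of indices on which $s_k>s'_k$. We have $1\leq i<j\leq K$, since $s$ and $s'$ both vanish at $0$ and at $K$. The difference $s-s'$ increases in epoch $i$ and decreases in epoch $j$, so $p_i<p_i'$ and $p_j'<p_j$. At every wall of the run, $0\leq s_k'<s_k\leq c_k$, so $i\to j$ under $p'$ and $j\to i$ under $p$. Now (\ref{w1}) and (\ref{w2}), used in turn, give the contradiction
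\begin{align*}
\nu_i<\nu_i'\leq \nu_j'<\nu_j\leq \nu_i .
\end{align*}
\end{Proof}

The structural statements of \cite[Theorems 1 and 2]{ozel} can be read off at once.

\begin{corollary}
\label{cor}
The optimal water level is constant between consecutive energy arrivals. If $E_{max}=\infty$, then $\nu_k\leq\nu_{k+1}$ for every $k<K$, with equality whenever $s_k>0$. If the channel is also static, the optimal powers have the same two properties.
\end{corollary}

\begin{Proof}
A boundary that is not a wall is open in both directions. If $E_{max}=\infty$, every boundary is open to the right, and it is open to the left when $s_k>0$. Apply (\ref{w2}), and then (\ref{w1}) for the static channel.
\end{Proof}

The multiplier formula of \cite{ozel} is also a consequence. With $1/\nu_{K+1}=0$, let $\lambda_k$ and $\mu_k$ be the positive and negative parts of $1/\nu_k-1/\nu_{k+1}$. Then $\nu_i=1/\sum_{k\geq i}(\lambda_k-\mu_k)$, and (\ref{w2}) together with $s_K=0$ is complementary slackness.

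\subsection{Directional Water-Filling Algorithm}
In \cite{ozel}, the policy is found by opening the taps and letting the water settle. Theorem \ref{main} shows that the state of rest is unique and optimal, however it is reached. For completeness, we give one finite way to reach it. The procedure adapts the forward and backward clipping recursion used for total variation denoising in \cite{johnson,kolmogorov}. It plays no part in the proof of Theorem \ref{main}.

Treat the deadline as a wall with $c_K=0$, and let $w_0=\min_i 1/h_i$. Starting from $S_0=0$, define for $w\geq w_0$ and $k=1,\ldots,K$
\begin{align}
R_k(w)&=S_{k-1}(w)+e_k-L_k\left[w-\frac{1}{h_k}\right]^+, \label{fwd}\\
S_k(w)&=\begin{cases}\min\{[R_k(w)]^+,\,c_k\} & \mbox{if $k$ is a wall,}\\ R_k(w) & \mbox{otherwise.}\end{cases}
\end{align}
By induction, $R_k$ is continuous, piecewise linear and non-increasing, with $R_k(w_0)\geq 0$ and $R_k(w)\to-\infty$ as $w\to\infty$. Hence, $I_k=\{w\geq w_0: R_k(w)=S_k(w)\}$ is a nonempty closed interval. Now start from $\nu_{K+1}=w_0$, and for $k=K,\ldots,1$ let $\nu_k$ be the point of $I_k$ nearest to $\nu_{k+1}$.

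\begin{theorem}
\label{alg}
The powers (\ref{w1}) given by these levels are optimal, and they can be computed in $O(K^2)$ arithmetic operations.
\end{theorem}

\begin{Proof}
If $\nu_k>\nu_{k+1}$, then $k$ is a wall and $R_k(\nu_{k+1})>c_k=R_k(\nu_k)$. If $\nu_k<\nu_{k+1}$, then $k$ is a wall and $R_k(\nu_{k+1})<0=R_k(\nu_k)$. In both cases, and also when $\nu_k=\nu_{k+1}$, we have $S_k(\nu_{k+1})=R_k(\nu_k)$. By (\ref{fwd}),
\begin{align*}
S_k(\nu_{k+1})=S_{k-1}(\nu_k)+e_k-L_kp_k ,
\end{align*}
so $s_k=S_k(\nu_{k+1})$ by (\ref{state}). The policy is therefore feasible with $s_K=0$. Its level falls only at walls with $s_k=c_k$ and rises only at walls with $s_k=0$, so Theorem \ref{main} applies. Each forward step adds at most three breakpoints, so every step of either pass takes $O(K)$ operations.
\end{Proof}

\section{Transmission Completion Time Minimization in a Fading Channel}
We finally recover \cite[Theorem 3]{ozel}, following the reduction used there. Assume that each bounded time interval contains finitely many events. Let $D(T)$ be the maximum throughput with deadline $T$, with $D(0)=0$.

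\begin{theorem}
If an amount $B>0$ of data can be delivered in finite time, then the minimum completion time is $T^*=\min\{T: D(T)=B\}$. It is attained by directional water-filling on $[0,T^*]$.
\end{theorem}

\begin{Proof}
Fix a finite horizon, and let $\bar h$ and $\bar E$ be the largest gain and the total energy within it. For $T<T+\Delta$ in this horizon,
\begin{align*}
0\leq D(T+\Delta)-D(T)\leq \frac{\Delta}{2}\log\left(1+\frac{\bar h\bar E}{\Delta}\right).
\end{align*}
For the first inequality, note that the optimal policy for $T$ ends with an empty battery. It can be continued by spending each later arrival within its own epoch. For the second, restrict the optimal policy for $T+\Delta$ to $[0,T]$, and bound the remaining throughput by Jensen's inequality. The right side tends to $0$ with $\Delta$, so $D$ is continuous and non-decreasing. Delivery by time $T$ requires $D(T)\geq B$. By continuity, there is a least such $T$, and it satisfies $D(T)=B$. The policy of Theorem \ref{main} for this deadline delivers exactly $B$.
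\end{Proof}

\section{Conclusions}
We proved the optimality of directional water-filling for a fading channel and an arbitrary battery size without multipliers or duality. Taking the level of each epoch to be the lowest surface it can reach handles dry epochs, empty batteries and full batteries together. Necessity then follows from one energy transfer, and sufficiency and uniqueness follow from one comparison of two policies.

\end{document}
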